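\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Real modules as tensor factors]
{Kirillov--Reshetikhin modules and other real modules as tensor factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all affine types, we show that the tensor factors of a simple $U_q'(\geh)$-module $M$
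correspond to the subalgebras of $\End(M)$ that are stable under the adjoint action.
It follows that a real prime factor, such as a Kirillov--Reshetikhin module, is detected by
one extension of the trivial module, or by the vanishing of one $R$-matrix.
\end{abstract}

\maketitle

\section{Introduction}
Let $\geh$ be an affine Kac--Moody algebra. Tensor products of Kirillov--Reshetikhin (KR) modules
over $U=U_q'(\geh)$ are the spaces of states of solvable lattice models. Their crystals give path
models when they are perfect, and Fourier, Okado and Schilling~\cite{FOS} determined when this happens
in nonexceptional types. We consider the inverse problem of recognizing the tensor factors of a
given finite-dimensional module.

Call $A$ a \emph{factor} of $M$ if $M\cong A\otimes B$ for some $B$. A nontrivial simple module
is \emph{prime} if its only factors are itself and the trivial module $\one$. A simple module $A$ is
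\emph{real} if $A\otimes A$ is simple. We write $\End(M)$ for the algebra of all linear maps of $M$,
with the adjoint action of $U$. A unital subalgebra is \emph{stable} if it is a submodule.

\begin{theorem}\label{thm:galois}
Let $M$ be simple. Every stable subalgebra of $\End(M)$ has the form $\End(A)\otimes 1$ for a
factorization $M\cong A\otimes B$. This is an isomorphism from the set of isomorphism classes of
factors of $M$, ordered by divisibility, to the set of stable subalgebras, ordered by inclusion.
\end{theorem}

Now let $A$ be a real prime module. Choose a simple submodule $S$ of $\End(A)/\one$, where $\one$
is the line of scalars. Its preimage $E\subset\End(A)$ is an extension
\begin{equation}\label{eq:ext}
 0\longrightarrow \one\longrightarrow E\longrightarrow S\longrightarrow 0 .
\end{equation}
For simple $M$, the universal $R$-matrix on $S\otimes M_z$ is a rational function of the spectral
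parameter $z$. Let $p(S,M)$ be the order of its pole at $z=1$, a zero being counted negatively.

\begin{theorem}\label{thm:main}
For a simple module $M$, real or not, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is a factor of $M$.
\item[(b)] $[A]$ divides $[M]$ in the Grothendieck ring.
\item[(c)] The sequence $0\to M\to E\otimes M\to S\otimes M\to 0$ splits.
\item[(d)] $p(S,M)<0$.
\end{enumerate}
In this case, the largest $m$ such that $A^{\otimes m}$ is a factor of $M$ is $p(S,M)/p(S,A)$.
\end{theorem}

Proposition~\ref{prop:filtration} treats condition (c) for modules that are not simple.
Corollary~\ref{cor:KR} shows that, in untwisted types, the class of any tensor product of prime
modules determines the KR modules among them. This is a partial analogue of Rajan's theorem for simple
Lie algebras~\cite{R}.

In type $A_1^{(1)}$, the factors of all simple modules were found by Chari and
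Pressley~\cite{CP1}, who began the general study of prime modules in~\cite{CP2}. Hernandez~\cite{H1}
showed that simplicity of a tensor product is a pairwise condition. Chari, Moura and Young~\cite{CMY}
related primality to self-extensions, whereas we use extensions of $\one$. Hernandez and
Leclerc~\cite{HL1,HL2} conjectured that the real prime modules in their categories are the cluster
variables; see~\cite{HKLP,Sa} for recent work. The methods closest to ours are those of Kang, Kashiwara,
Kim and Oh~\cite{KKKO} and of Kashiwara, Kim, Oh and Park~\cite{KKOP}. The idea of exploiting the
scalar $R$-matrix of a real module is taken from~\cite{KKKO}. The implication (b)$\Rightarrow$(a) is a
short consequence of results in these two papers. The link with stable subalgebras and criteria (c)
and (d) appear to be new.

These results fall short of the main conjectures of the subject. They do not address existence or
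perfectness of KR crystals in exceptional types, for which see~\cite{JS}, and they do not decide the
conjecture of Hernandez and Leclerc. Theorem~\ref{thm:main} says nothing about prime factors that are
not real.

Section~\ref{sec:def} fixes notation and collects facts on $R$-matrices. Section~\ref{sec:alg}
describes algebras with an action of $U$ and proves Theorem~\ref{thm:galois}.
Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}.
Section~\ref{sec:ex} contains examples.

\section{Definitions and $R$-matrices}\label{sec:def}
Our conventions are those of~\cite{KKOP}. The ground field $\kk$ is an algebraic closure of
$\mathbb{C}(q)$. The algebra $U$ has generators $e_i,f_i,K_i^{\pm1}$ for $i\in I$. The $K_i$ are
group-like, and
\[
 \Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad
 \Delta(f_i)=f_i\otimes 1+K_i\otimes f_i .
\]
We write $\Delta(u)=\sum u_1\otimes u_2$ and denote the antipode by $\sigma$. Let
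$P=\bigoplus_{i\in I}\Z\La_i$. All modules belong to the category $\cC$ of finite-dimensional
$P$-graded $U$-modules on which $K_i$ acts in weight $\mu$ by $q_i^{\langle h_i,\mu\rangle}$.
The only one-dimensional module in $\cC$ is $\one$. The Grothendieck ring $K(\cC)$ is the
polynomial ring in the classes of the fundamental modules~\cite{FR,H2}.

\begin{definition}
An \emph{algebra in $\cC$} is a module $\cB$ with an associative product and a unit that are
morphisms of $\cC$. A \emph{$\cB$-module in $\cC$} is a module $X$ with a unital action of $\cB$ such that
$\cB\otimes X\to X$ is a morphism.
\end{definition}

For example, $\End(X)$ is an algebra in $\cC$ under $u\cdot\vp=\sum u_1\vp\,\sigma(u_2)$, and $X$ is
a module over it. Explicitly,
\begin{equation}\label{eq:ad}
 K_i\cdot\vp=K_i\vp K_i^{-1},\quad
 e_i\cdot\vp=(e_i\vp-\vp e_i)K_i,\quad
 f_i\cdot\vp=f_i\vp-K_i\vp K_i^{-1}f_i .
\end{equation}
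The invariants of $\End(X)$ are the $U$-linear maps. A morphism $Z\to\End(X)$ is the same as a
morphism $Z\otimes X\to X$.

\subsection{The universal $R$-matrix}
Let $T_z$ be the module $T$ with $e_0,f_0$ rescaled by $z,z^{-1}$. For $X,T\in\cC$ the universal
$R$-matrix gives an invertible element
\[
 R_{X,T}(z)\in\Hom_\kk(X\otimes T,T\otimes X)\otimes\kk((z))
\]
with the following properties, see~\cite{AK,K} and~\cite[Section 2]{KKOP}.
\begin{enumerate}
\item[(R1)] It intertwines $X\otimes T_z$ with $T_z\otimes X$. It is natural in $X$ and $T$, and it is
the identity if one of them is $\one$.
\item[(R2)] $R_{X\otimes X',T}=(R_{X,T}\otimes1)(1\otimes R_{X',T})$ and
$R_{X,T\otimes T'}=(1\otimes R_{X,T'})(R_{X,T}\otimes 1)$.
\item[(R3)] For simple $X$ and $T$, it is a scalar series times a matrix over $\kk(z)$.
\end{enumerate}
Suppose that $Z,T\ne0$ and that $R_{Z,T}$ itself is rational. Let $p(Z,T)$ be the least integer $p$
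such that $(z-1)^pR_{Z,T}$ is regular at $z=1$. The value at $z=1$ is then a nonzero morphism
\[
 r_{Z,T}:Z\otimes T\to T\otimes Z .
\]
By naturality, $p$ does not increase when an argument is replaced by a nonzero subquotient.

We shall also regard $R_{Z,T}$ as a linear map
\[
 \rho_{Z,T}:Z\to\End(T)\otimes Z\otimes\kk((z)),
\]
where $\rho_{Z,T}(y)=\sum\psi_j\otimes y_j$ means $R_{Z,T}(y\otimes t)=\sum\psi_j(t)\otimes y_j$.

\begin{prop}\label{prop:rho}
If $\cB$ is an algebra in $\cC$, then $\rho_{\cB,T}$ is an algebra homomorphism. For $\cB=\End(X)$,
\begin{equation}\label{eq:conj}
 \rho_{\End(X),T}(\vp)=R_{X,T}\,(\vp\otimes1)\,R_{X,T}^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Apply naturality and (R2) to the product $\cB\otimes\cB\to\cB$ and to the unit. This gives the
first claim. Applied to the action $\End(X)\otimes X\to X$, they give
$R_{X,T}(\vp\otimes1)=\rho_{\End(X),T}(\vp)R_{X,T}$.
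\end{proof}

The scalar series in (R3) cancels in~\eqref{eq:conj}. Hence $R_{Z,T}$ is rational whenever $X,T$ are
simple and $Z$ is a subquotient of $\End(X)$.

\begin{prop}\label{prop:p}
Let $X$ be simple and let $Z$ be a nonzero subquotient of $\End(X)$.
\begin{enumerate}
\item If $X\otimes T$ is simple, then $p(Z,T)\le0$.
\item If $X$ is real, then $\rho_{\End(X),X}(\vp)$ is regular at $z=1$ with value $\vp\otimes1$.
In particular, $p(Z,X)<0$ if $Z$ is a subquotient of $\End(X)/\one$.
\item If $Z,T_1,\dots,T_n$ are simple, then $p(Z,T_1\otimes\cdots\otimes T_n)=\sum_jp(Z,T_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (R3), we may rescale $R_{X,T}$ to be rational, regular at $z=1$ and nonzero there. If
$X\otimes T$ is simple, its value at $z=1$ is an isomorphism. So~\eqref{eq:conj} is regular at
$z=1$, which proves (1). If $T=X$ is real, this value is a scalar by Schur's lemma. Thus~\eqref{eq:conj}
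takes the value $\vp\otimes1$, and the map induced on $\End(X)/\one$ vanishes at $z=1$. This proves (2).

For (3), by (R2) and induction it is enough to see that
$(1\otimes r_{Z,T'})(r_{Z,T}\otimes1)\neq0$. We argue as in~\cite[Section 3]{KKKO}. Let
$N\ne0$ be the image of $r_{Z,T}$. The least subspace $Z_0$ with $N\subset T\otimes Z_0$ is the image
of the contraction $T^*\otimes N\to Z$. It is therefore a submodule, and $Z_0=Z$. If the composite
vanished, $r_{Z,T'}$ would vanish on $Z_0\otimes T'$, which is absurd.
\end{proof}

\subsection{Heads and socles}
In~\cite{KKOP}, an integer $\La(X,Y)$ is attached to each pair of simple modules. We need the
following facts from~\cite[Section 3]{KKKO} and~\cite[Section 4]{KKOP}, and only for the implication
(b)$\Rightarrow$(a). Let $A$ be real and $X$ simple.
\begin{enumerate}
\item[(H1)] The head and socle of $A\otimes X$ are simple. The maps $X\mapsto\hd(A\otimes X)$ and
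$X\mapsto\soc(A\otimes X)$ are injective on isomorphism classes. If head and socle are isomorphic,
then $A\otimes X$ is simple.
\item[(H2)] Every composition factor $Y$ of $A\otimes X$ satisfies $\La(A,Y)\le\La(A,X)$ and
$\La(Y,A)\le\La(X,A)$. The first is an equality exactly when $Y\cong\hd(A\otimes X)$, and the second
exactly when $Y\cong\soc(A\otimes X)$. Head and socle each occur with multiplicity one.
\end{enumerate}

\section{Realization of algebras in $\cC$}\label{sec:alg}
The three propositions of this section apply standard tools from the theory of Hopf actions.
These are the Leibniz rule for $q$-skew derivations~\cite{GL}, the Skolem--Noether theorem, and the
untwisting of inner actions~\cite[Chapters 6 and 7]{M}.

\subsection{The radical}
\begin{prop}\label{prop:rad}
Let $\cB$ be an algebra in $\cC$. Its Jacobson radical $J$ is a submodule, and the central
idempotents of $\cB/J$ are invariant.
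\end{prop}

\begin{proof}
The $K_i$ act by automorphisms, so they preserve $J$, and $J$ is graded. Fix $i$ and put $e=e_i$.
The rule
\[
 e\cdot(xy)=(e\cdot x)(K_i^{-1}\cdot y)+x(e\cdot y)
\]
shows that $J+e\cdot J$ is a two-sided ideal.

Suppose $J^N=0$, and let $x_1,\dots,x_N\in J$ be weight vectors. On $\cB^{\otimes N}$, the element $e$ acts
as $D_1+\cdots+D_N$, where $D_j$ applies $e$ in place $j$ and $K_i^{-1}$ in all later places. The $D_j$
commute up to $q_i^{\pm2}$, so $(\sum D_j)^N$ is given by the $q$-multinomial formula. Apply it to
$x_1\otimes\cdots\otimes x_N$ and multiply. A monomial that omits some $D_j$ contributes an element of
$J$. The only other monomial is $D_1\cdots D_N$, whose coefficient is a nonzero $q$-factorial. Since
$x_1\cdots x_N=0$, we get
\[
 (e\cdot x_1)\cdots(e\cdot x_N)\in J.
\]
So $J+e\cdot J$ is nilpotent, and $e\cdot J\subset J$. The same argument applies to $f_i$.

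The $K_i$ permute the finitely many central idempotents $\epsilon$ of $\cB/J$. They act semisimply and
their eigenvalues are powers of $q_i$, so they fix each $\epsilon$. Then
$e_i\cdot\epsilon=e_i\cdot\epsilon^2=2\epsilon(e_i\cdot\epsilon)$. Multiplying by $\epsilon$ gives
$\epsilon(e_i\cdot\epsilon)=0$, and hence $e_i\cdot\epsilon=0$. Likewise $f_i\cdot\epsilon=0$.
\end{proof}

\subsection{Matrix algebras}
\begin{prop}\label{prop:inner}
Let $\cB$ be an algebra in $\cC$ which is simple as a ring. Then $\cB\cong\End(A)$ as an algebra in
$\cC$, for some $A\in\cC$.
\end{prop}

\begin{proof}
Write $\cB=\End(A)$ for a vector space $A$. The grading of $\cB$ is a homomorphism from the torus
$\Hom(P,\kk^\times)$ to $PGL(A)$. It lifts to $GL(A)$, because an extension of a torus by $\kk^\times$
is a torus and splits. Thus the grading comes from a $P$-grading of $A$. Let $K_i$ act on $A_\mu$
by $q_i^{\langle h_i,\mu\rangle}$.

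The maps $\vp\mapsto(e_i\cdot\vp)K_i^{-1}$ and $\vp\mapsto K_i^{-1}(f_i\cdot\vp)$ are derivations of
$\End(A)$ of weights $\alpha_i$ and $-\alpha_i$. They are inner. Hence there are operators $e_i,f_i$ on
$A$, of these weights, for which~\eqref{eq:ad} holds. This makes $A$ a module over the Hopf algebra
$\tilde U$ defined like $U$, but without the Serre relations and the relations
\[
 x_{ij}:=[e_i,f_j]-\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}=0 .
\]
The adjoint action of $\tilde U$ on $\End(A)$ is the given action, so it factors through $U$.

Let $x$ be one of the $x_{ij}$ or a Serre element. In $\tilde U$ we have
$\Delta(x)=x\otimes g+h\otimes x$ with $g,h$ group-like, see~\cite[Chapter 4]{J}. Therefore
\[
 0=x\cdot\vp=(x\vp-h\vp h^{-1}x)g^{-1}\qquad\text{for all }\vp\in\End(A).
\]
So $h^{-1}x$ acts on $A$ as a scalar, and this scalar is zero unless $x$ has weight zero. For
$i\ne j$, the weights $\alpha_i-\alpha_j$ and $(1-a_{ij})\alpha_i+\alpha_j$ take the value
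$2-a_{ij}>0$ on $h_i$. Thus all relations of $U$ hold on $A$, except that we only know
\[
 [e_i,f_i]=\frac{c_iK_i-K_i^{-1}}{q_i-q_i^{-1}}\qquad\text{for some }c_i\in\kk .
\]

Taking traces gives $c_i\tr K_i=\tr K_i^{-1}$. The right side is a sum of powers of $q_i$, so
$c_i\ne0$. Choose $t_i$ with $t_i^2=c_i$ and replace $(K_i,e_i)$ by $(t_iK_i,t_i^{-1}e_i)$. This
changes neither~\eqref{eq:ad} nor the relations already verified, and now $x_{ii}$ acts by zero.
So $A$ is a $U$-module. By the representation theory of $U_{q_i}(\mathfrak{sl}_2)$, we have
$t_i=\pm q_i^{n_i}$ with $n_i\in\Z$, and we choose the positive sign. After shifting the grading by
$\sum n_i\La_i$, the module $A$ belongs to $\cC$.
\end{proof}

\begin{prop}\label{prop:untwist}
Let $A\ne0$ and let $X$ be an $\End(A)$-module in $\cC$. Then $X\cong A\otimes B$ for some $B\in\cC$,
with $\End(A)$ acting on the first factor. In particular, the algebra $\End(A)$ in $\cC$ determines $A$.
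\end{prop}

\begin{proof}
As a module over the ring $\End(A)$, we have $X=A\otimes B$ for a vector space $B$. For $u\in U$, let
$u^X$ be its action on $X$, and let $u^A$ be its action on $A$, regarded as an operator on $X$. Put
$u^B=\sum\sigma(u_1)^Au_2^X$. For $\vp\in\End(A)$ we have
\[
 u^X\vp=\sum(u_1\cdot\vp)u_2^X=\sum u_1^A\,\vp\,u_2^B .
\]
It follows that $u^B\vp=\vp u^B$, so $u^B$ is an operator on $B$. Moreover,
\[
 (uv)^B=\sum\sigma(v_1)^Au^Bv_2^X=u^Bv^B\qquad\text{and}\qquad u^X=\sum u_1^Au_2^B .
\]
Thus $B$ is a $U$-module and $X=A\otimes B$. Since $A$ and $X$ lie in $\cC$, so does $B$. If
$\End(A)\cong\End(A')$, apply this to $X=A'$. Then $\dim B=1$, and so $B\cong\one$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:galois}}
By~\eqref{eq:ad} and the coproduct formulas, $u\cdot(\vp\otimes1)=(u\cdot\vp)\otimes1$ in
$\End(A\otimes B)$. So a factorization $M\cong A\otimes B$ gives a stable subalgebra. Both $A$ and $B$ are
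simple. The class of $A$ determines $B$, since $K(\cC)$ is a domain, and the isomorphism with $M$ is
unique up to a scalar. Hence the subalgebra depends only on the class of $A$. By
Proposition~\ref{prop:untwist}, it also determines this class.

Let $\cB\subset\End(M)$ be a stable subalgebra with radical $J$. By Proposition~\ref{prop:rad}, $JM$ is a
submodule. It is proper because $J$ is nilpotent. So $JM=0$ and $J=0$. The central idempotents of $\cB$
are $U$-linear, and hence scalar. Thus $\cB$ is a simple ring. Propositions~\ref{prop:inner}
and~\ref{prop:untwist} now show that $\cB$ comes from a factorization.

Finally, if $M\cong A'\otimes B'$ and $A'\cong A\otimes C$, then the subalgebra of $A$ lies in that of
$A'$. Conversely, such an inclusion makes $A'$ an $\End(A)$-module in $\cC$, so $A$ is a factor of $A'$.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In this section $A$ is real and prime, and $E,S$ are as in~\eqref{eq:ext}. The subalgebra generated by
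$E$ is stable and contains more than the scalars. By Theorem~\ref{thm:galois}, $E$ generates $\End(A)$.

\subsection{Algebras generated by $E$}
The main point is that the module $E$ already determines the multiplication of $\End(A)$.

\begin{prop}\label{prop:key}
Let $\cB\ne0$ be an algebra in $\cC$ generated by the image of a morphism $\iota:E\to\cB$. Suppose
$\iota(1)=c\cdot1$ with $c\in\kk$. Then there is a homomorphism $\pi:\cB\to\End(A)$ of algebras in
$\cC$ such that $\pi(\iota(\vp))=c\vp$ for all $\vp\in E$.
\end{prop}

\begin{proof}
Let $\vp\in E$. By Proposition~\ref{prop:p}(2) and naturality for $E\subset\End(A)$, the element
$\rho_{E,A}(\vp)$ is rational and regular at $z=1$, with value $\vp\otimes1$. By naturality for $\iota$,
the element $\rho_{\cB,A}(\iota(\vp))$ is also rational and regular there, with value
\[
 \vp\otimes\iota(1)=c\vp\otimes1 .
\]
Since $\rho_{\cB,A}$ is multiplicative and $\iota(E)$ generates $\cB$, every element of its image is
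rational and regular at $z=1$. Evaluation gives an algebra homomorphism $\cB\to\End(A)\otimes\cB$. It
sends the generators, and hence all of $\cB$, into $\End(A)\otimes1$. This defines $\pi$. It is
$U$-linear on the generating submodule $\iota(E)$, and therefore everywhere.
\end{proof}

\begin{prop}\label{prop:filtration}
Let $X\in\cC$ be arbitrary, and consider the sequence
\[
 0\to X\to E\otimes X\to S\otimes X\to0.
\]
If $A$ is a factor of $X$, the sequence splits. If the sequence splits, $X$ has a filtration by submodules
such that $A$ is a factor of every layer.
\end{prop}

\begin{proof}
A retraction $E\otimes X\to X$ is the same as a morphism $\iota:E\to\End(X)$ with $\iota(1)=1$. For
$X=A\otimes B$, take $\iota(\vp)=\vp\otimes1$.

Conversely, suppose $\iota$ is given and $X\ne0$. Let $\cB$ be the stable subalgebra generated by
$\iota(E)$, and let $J$ be its radical. By Proposition~\ref{prop:rad}, the $J^nX$ are submodules, and each
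layer $J^nX/J^{n+1}X$ is a direct sum of modules in $\cC$ over the simple components of $\cB/J$.
Proposition~\ref{prop:key} applies to each component with $c=1$. The resulting map to $\End(A)$ is
injective because the component is simple, and surjective because $E$ generates $\End(A)$. By
Proposition~\ref{prop:untwist}, $A$ is a factor of each summand, and hence of each layer.
\end{proof}

For simple $X$, this is the equivalence of (a) and (c).

\subsection{The order of the $R$-matrix}
\begin{prop}\label{prop:d}
Condition {\rm(a)} implies {\rm(d)}, and {\rm(d)} implies {\rm(c)}.
\end{prop}

\begin{proof}
If $M\cong A\otimes B$, then $p(S,M)=p(S,A)+p(S,B)<0$ by the three parts of Proposition~\ref{prop:p}.

Suppose that $p(S,M)<0$. Since $E$ contains $\one$, we have $p(E,M)\ge0>p(S,M)$. So $r_{E,M}$ induces
the zero map $S\otimes M\to M\otimes S$, and its image lies in $M\otimes\one$. It is thus a nonzero
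morphism $E\otimes M\to M$, which gives a nonzero morphism $\iota:E\to\End(M)$. By Schur's lemma,
$\iota(1)$ is a scalar $c$.

The algebra generated by $\iota(E)$ is simple by Theorem~\ref{thm:galois}. Hence the map $\pi$ of
Proposition~\ref{prop:key} is injective. As $\iota\ne0$, this forces $c\ne0$. Now $c^{-1}\iota$ gives the
required splitting.
\end{proof}

Next let $M\cong A^{\otimes m}\otimes B$ with $m\ge1$ maximal. Since $A$ is not a factor of $B$, we
have $p(S,B)\ge0$. Since $A\otimes B$ is simple, we have $p(S,B)\le0$. Therefore
$p(S,M)=m\,p(S,A)$, which is the last claim of the theorem.

\subsection{Divisibility of classes}
Clearly (a) implies (b). The converse completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
Condition {\rm(b)} implies {\rm(a)}.
\end{prop}

\begin{proof}
Write $[M]=[A]\sum_{X\in\Sigma}c_X[X]$, where $\Sigma$ is a finite set of simple modules and all
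$c_X\ne0$. Put
\[
 \ell=\max_{X\in\Sigma}\La(A,X),\qquad \ell'=\max_{X\in\Sigma}\La(X,A).
\]
Expand the product in simple classes. By (H2), the terms $[Y]$ with $\La(A,Y)=\ell$ add up to
\[
 \sum_{X\in\Sigma,\ \La(A,X)=\ell}c_X\,[\hd(A\otimes X)].
\]
By (H1), there is no cancellation in this sum. Hence $M\cong\hd(A\otimes X_0)$ for some
$X_0\in\Sigma$. The same argument with socles gives $\La(M,A)=\ell'\ge\La(X_0,A)$. By (H2), $M$ is then
also the socle of $A\otimes X_0$. By (H1), $M\cong A\otimes X_0$.
\end{proof}

\subsection{Consequences}
\begin{corollary}
The extension~\eqref{eq:ext} does not split, and the simple module $S$ determines the real prime
module $A$.
\end{corollary}

\begin{proof}
For the first claim, take $M=\one$ in Theorem~\ref{thm:main}. If $S$ also arises from a real prime $A'$,
then $p(S,A')<0$. So $A$ is a factor of $A'$, and $A\cong A'$.
\end{proof}

\begin{corollary}
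Let $X_1,\dots,X_n$ be simple modules with $\sum_jp(S,X_j)<0$. Then $A$ is a factor of every composition
factor of $X_1\otimes\cdots\otimes X_n$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:p}(3), every composition factor satisfies (d).
\end{proof}

\begin{corollary}\label{cor:KR}
Let $\geh$ be untwisted. Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be prime modules with
$[X_1]\cdots[X_n]=[Y_1]\cdots[Y_m]$. Then each KR module occurs equally often in the two lists.
\end{corollary}

\begin{proof}
A KR module $W$ is real. After a shift of spectral parameters, its class is a cluster variable in a
cluster algebra that is the polynomial ring in a subset of the fundamental classes~\cite{HL2}. Cluster
variables are irreducible by~\cite[Theorem 1.3]{GLS}, whose proof uses only the Laurent phenomenon and
applies in infinite rank. So $[W]$ is a prime element of $K(\cC)$, and $W$ is a prime module. By
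Theorem~\ref{thm:main}, $[W]$ divides the class of a prime module $X$ only if $X\cong W$. Now compare
the powers of $[W]$ on the two sides.
\end{proof}

\section{Examples for type $A_1^{(1)}$}\label{sec:ex}
We use the description of simple modules in~\cite{CP1}. Write $W(\Sigma)$ for the KR module attached to a
string $\Sigma=\{a,aq^2,\dots,aq^{2s-2}\}$, and put $V=W(\{a\})$.

\subsection{The module $S$}
Let $A=W(\Sigma)$. Its dual is $W(\Sigma')$, where $\Sigma'$ is $\Sigma$ moved by one step. The module
$\End(A)\cong W(\Sigma)\otimes W(\Sigma')$ has length two. Hence
\[
 E=\End(A),\qquad S\cong W(\Sigma\cup\Sigma')\otimes W(\Sigma\cap\Sigma').
\]
In this case~\eqref{eq:ext} is the exact sequence of the $T$-system.

\subsection{Stable subalgebras of $\End(V^{\otimes n})$}
The module $V^{\otimes n}$ is simple, and its factors are the powers $V^{\otimes j}$ with $0\le j\le n$. By
Theorem~\ref{thm:galois}, the stable subalgebras form the single chain
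\[
 \kk\subset\End(V)\otimes1\subset\End(V^{\otimes2})\otimes1\subset\cdots\subset\End(V^{\otimes n}).
\]

\subsection{A module that is not simple}
Take $A=V$ and $X=\one\oplus S$. Then $[X]=[V][V^*]$, so (b) holds for $X$. But $X$ has $\one$ as a direct
summand and~\eqref{eq:ext} does not split, so (c) fails. Simplicity of $M$ is therefore needed in
Theorem~\ref{thm:main}.

\end{document}
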